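\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Al}{\underline{A}}
\newcommand{\Au}{\bar{A}}
\newcommand{\CE}{\textsf{CE}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Smoothing the Fluid Value: A Short Analysis of the Certainty Equivalent Heuristic for Online Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

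\begin{document}
\maketitle

\begin{abstract}
Chen and Wang showed that the certainty equivalent (\CE) heuristic for online linear programming has near-optimal regret for two classes of continuous reward distributions, at every initial inventory and without non-degeneracy conditions. Their proof uses empirical process theory to control the dual solutions of random linear programs.

We give a short, elementary proof of their theorem for both classes and for every value of the mass accumulation parameter $\beta$. We replace the minimum in the fluid dual problem by the logarithm of a ratio of two integrals, and follow this quantity along the run of \CE. Its loss in one period is bounded by a variance estimate and Jensen's inequality. The argument also removes the extra logarithms. The regret is $\mathcal O(\log T)$ for $\beta=0$ and $\mathcal O(T^{\frac12-\frac1{2(1+\beta)}})$ for $\beta>0$, even against the fluid benchmark.

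\medskip
\noindent\textit{Key Words}: Online Linear Programming, Certainty Equivalent Heuristic, Degeneracy, Potential Function, Exponential Weights
\end{abstract}

\section{Introduction}

In online linear programming (OLP), random requests compete over $T$ periods for a fixed stock of resources, and each must be accepted or rejected on arrival. Network revenue management and the multisecretary problem are familiar examples. The usual policy is the certainty equivalent (\CE) heuristic. In each period it computes resource prices from a deterministic (fluid) version of the remaining problem, and accepts a request if the reward covers the price of what it consumes.

Most guarantees for \CE{} assume that the fluid problem is non-degenerate and that its dual grows quadratically. \citet[Theorem 3.1]{CW} removed both conditions. Assuming only that the request distribution lies in one of two classes, they bounded the regret uniformly in the inventory. Their proof compares each decision with that of a hindsight linear program, and must then show that the random prices of this program are close to the fluid prices. That step takes two bracketing entropy calculations, a uniform Bernstein inequality and a peeling argument. Since the policy itself never solves a random program, one may ask:
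\begin{quote}
\emph{Can the guarantee be proved from the fluid problem alone?}
\end{quote}
We show that it can.

\paragraph{A shorter proof.}
Our proof uses one potential function, a smoothed minimum of the fluid dual objective. A change of variables shows that it is close to the true minimum (Lemma~\ref{lem:smooth}), so the regret is bounded by a telescoping sum (Lemma~\ref{lem:decomp}). The distributional assumptions give a variance bound (Lemma~\ref{lem:var}), which controls each term of the sum (Lemma~\ref{lem:step}). We need no hindsight prices, covering arguments or high-probability events, and we import no lemma from earlier work.

\paragraph{Sharper rates.}
The same proof gives a stronger conclusion; see Table~\ref{tab}. The new rates have the order of the known lower bounds. In particular, dropping non-degeneracy costs no logarithmic factor in these classes.

\begin{table}[h]
\centering
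\caption{Regret of \CE{} under either distribution class, with $\gamma=\frac12-\frac1{2(1+\beta)}$. The fluid benchmark is at least as large as the hindsight benchmark.}\label{tab}
\smallskip
\begin{tabular}{lccc}
\toprule
 & Benchmark & $\beta=0$ & $\beta>0$\\
\midrule
\citet{CW} & hindsight & $\mathcal O((\log T)^2)$ & $\mathcal O(T^\gamma(\log T)^{\frac{2+\beta}{2+2\beta}})$\\
This work & fluid & $\mathcal O(\log T)$ & $\mathcal O(T^\gamma)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Literature}

\paragraph{Analysis of \CE.}
\citet{Lueker} proved logarithmic regret for one resource. With several resources and a non-degenerate fluid problem, \citet{JK} obtained constant regret for discrete requests, and \citet{LY}, \citet{BBP} and \citet{Bray} obtained logarithmic or nearly logarithmic regret for continuous ones. \citet{JMZ} replaced non-degeneracy by a uniform growth condition when there are finitely many consumption vectors. Telescoping a benchmark value along the run of a policy is standard in this literature; see also \citet{VB}.

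The closest work is \citet{CW}, and we know of no other proof of their theorem. Our Lemma~\ref{lem:var} is a variant of the estimates by which they turn the reverse H\"older condition into a variance bound. The midpoint case distinction in Appendix~\ref{app} is also adapted from their proof. Our contribution is the potential argument, which replaces their regret decomposition and their concentration analysis.

\paragraph{Other policies under degeneracy.}
\CE{} can lose order $\sqrt T$ when rewards are discrete or have gaps in their support. Better policies for such cases are given by \citet{BW}, \citet{VB}, \citet{BKK} and \citet{JMZ}. Recently, \citet{Za} showed that $(\log T)^2$ regret is unavoidable for certain distributions with gaps. \citet{Zb} obtained rates that are optimal up to logarithms for finitely many consumption directions with random sizes, using a policy based on the expected hindsight value. These results do not contain the theorem proved here.

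\paragraph{Exponential weights.}
Logarithms of integrals over a convex set are classical potentials in online learning \citep{Cover,HAK}. Lemma~\ref{lem:smooth} is a standard fact about log-concave densities. It uses the device of shrinking the domain toward an optimum, as in \citet{BK}, and is a relative of the bound on Gibbs averages in \citet{KV}. Ratios of such integrals at different temperatures appear in simulated annealing \citep{LV}. An inequality of the form of Lemma~\ref{lem:var} is known in statistics as a Bernstein condition \citep{BM}, and its relation to exponential moments is studied by \citet{vE}.

\subsection{Organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:results} the theorem. Section~\ref{sec:why} motivates the potential, Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:end} concludes. Appendix~\ref{app} supplies the one extra step needed for the second distribution class.

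\section{Problem Formulation}\label{sec:model}

\subsection{Model}
The initial inventory of $m$ resources is $\bb\in\RR^m_{\ge0}$. Requests $(\ba_t,r_t)$, $t=1,\dots,T$, are independent copies of a pair $(\ba,r)$ with known law $F$. After seeing request $t$, a policy chooses $x_t\in\{0,1\}$ and earns $r_tx_t$. The inventory becomes $\bb_t=\bb_{t-1}-x_t\ba_t$, where $\bb_0=\bb$, and it must remain nonnegative.

\paragraph{Performance metric.}
Let $h(\bmu)=\E[(r-\ba^\top\bmu)^+]$. The hindsight value and the fluid value, the latter in dual form, are
\[
V^{\rm hind}=\E\max\Big\{\sum_{t=1}^T r_ty_t:\ \by\in[0,1]^T,\ \sum_{t=1}^T y_t\ba_t\le\bb\Big\},
\qquad
V^{\rm fluid}=\min_{\bmu\ge0}\big\{\bb^\top\bmu+Th(\bmu)\big\}.
\]
Every feasible $\by$ and every $\bmu\ge0$ satisfy $\sum_t r_ty_t\le\bb^\top\bmu+\sum_t(r_t-\ba_t^\top\bmu)^+$. Hence $V^{\rm hind}\le V^{\rm fluid}$. Subtracting $\E\sum_t r_tx_t$ from the two values gives the regrets $\Reg^{\rm hind}_{\bb,T}\le\Reg^{\rm fluid}_{\bb,T}$.

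\subsection{The Certainty Equivalent Heuristic}
At the start of period $t$, \CE{} picks any minimizer $\bl_t$ over $\RR^m_{\ge0}$ of the convex function
\[
g_t(\bmu)=\bb_{t-1}^\top\bmu+(T-t)h(\bmu).
\]
It accepts request $t$ exactly when $r_t\ge\ba_t^\top\bl_t$ and $\ba_t\le\bb_{t-1}$. This is the policy of \citet{CW}, with the objective multiplied by $T-t$. The convention in period $T$ plays no role below.

\subsection{Assumptions}
Let $S$ be the support of $\ba$, and let $F_\ba$ be the conditional distribution function of $r$ given $\ba$. The two classes of \citet{CW} share the following requirements, which we impose throughout.
\begin{enumerate}
\item[(i)] $S\subseteq[\Al,\Au]^m$ and $0\le r\le\bar r$, where $\Al,\Au,\bar r>0$.
\item[(ii)] For every $\ba\in S$, the law $F_\ba$ has no atoms and its support is an interval $[l(\ba),u(\ba)]$.
\item[(iii)] For some $\beta\ge0$ and $c_\beta,c_\nu,\nu>0$, all $\ba\in S$ and $l(\ba)\le z_1<z_2\le u(\ba)$ satisfy
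\[
c_\beta(z_2-z_1)^{1+\beta}\le F_\ba(z_2)-F_\ba(z_1)\le c_\nu(z_2-z_1)^\nu .
\]
\end{enumerate}
Chen and Wang treat the absence of atoms as part of the upper bound in (iii); we list it separately for clarity. The classes differ in what they require of the lower endpoint.

\begin{assumption}\label{A1}
$l(\ba)=0$ for every $\ba\in S$.
\end{assumption}

\begin{assumption}\label{A2}
The set $S$ is compact and convex, and $\ba$ has a density that is at least $l_f>0$ on $S$. The functions $l$ and $u$ are $c_L$-Lipschitz. For some $\ba_o\in S$ and $r_0>0$, we have $l(\ba)=0$ whenever $\ba\in S$ and $\|\ba-\ba_o\|<r_0$.
\end{assumption}

\paragraph{Additional notation.}
Put
\[
\Lambda=\bar r/\Al,\qquad \Omega=[0,\Lambda]^m,\qquad L=m\Au\Lambda,\qquad
p=\frac2{2+\beta},\qquad \gamma=\frac{1-p}{2-p}=\frac12-\frac1{2(1+\beta)}.
\]
Then $0\le\ba^\top\bmu\le L$ for $\bmu\in\Omega$. For $\bmu\ge0$ we have $0\le h(\bmu)\le\bar r$, and $h(\bmu)=0$ as soon as one coordinate of $\bmu$ is at least $\Lambda$.

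\section{Main Results}\label{sec:results}

\subsection{Achievable regret}

\begin{thm}[Regret of \CE]\label{thm}
Let Assumption~\ref{A1} or Assumption~\ref{A2} hold. There is a constant $\mathcal C$ such that, for all $\bb\in\RR^m_{\ge0}$ and $T>3$, \CE{} satisfies
\[
\Reg^{\rm hind}_{\bb,T}\le\Reg^{\rm fluid}_{\bb,T}\le
\begin{cases}
\mathcal C\log T,&\beta=0,\\
\mathcal C\,T^{\frac12-\frac1{2(1+\beta)}},&\beta>0.
\end{cases}
\]
\end{thm}

Since $\log T>1$, this implies Theorem 3.1 of \citet{CW}.

\begin{rmk}
An explicit bound is given in \eqref{eq:final}. Under Assumption~\ref{A1}, $\mathcal C$ depends only on $m,\Al,\Au,\bar r,\beta,c_\beta$. Under Assumption~\ref{A2}, it also depends on $\nu,c_\nu,l_f,c_L,r_0$ and on the radius of a ball contained in $S$. Chen and Wang's constant depends on $S$ through an interior cone, which contains such a ball.
\end{rmk}

\subsection{Comparison with the regret lower bound}
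Take $m=1$, $\ba\equiv1$ and reward density $(1+\beta)|1-2r|^\beta$ on $[0,1]$. This multisecretary instance satisfies Assumption~\ref{A1}. As recorded in \citet[Section 3.2]{CW}, following \citet{Bray} and \citet{BKK}, for suitable inventories every policy has hindsight regret of order at least $\log T$ if $\beta=0$, and at least $T^\gamma$ if $\beta>0$. So the rates in Theorem~\ref{thm} cannot be improved. Our proof does not use this fact.

\section{Why Smooth the Fluid Value?}\label{sec:why}

This section is motivation only. The obvious potential is the fluid value $\min g_t$. In the multisecretary instance above, the fluid value per period has a derivative that is only H\"older continuous, with exponent $1/(1+\beta)$, when the inventory per period equals $1/2$. With $n$ periods left, one decision moves this ratio by about $1/n$. At the worst state, the potential therefore loses about $n^{-1/(1+\beta)}$ in one period. For $\beta>0$ these losses sum to $T^{2\gamma}$, the square of the target.

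The estimate is too large because the inventory does not stay at the worst state. Smoothing spreads the loss over nearby states, and we can afford to change the potential by order $n^\gamma$. The usual soft minimum $-\theta^{-1}\log\int e^{-\theta g}$ differs from $\min g$ by a term involving the log-volume of the near-optimal prices. This volume depends on the geometry of the fluid problem. Taking the ratio of the integrals at $\theta$ and $2\theta$ cancels it and leaves an error of at most $m/\theta$, however degenerate $g$ may be. We will accordingly take $\theta$ of order $n^{-\gamma}$.

\section{Proof of the Main Result}\label{sec:proof}

For continuous functions $g,\varphi$ on $\Omega$ and $\theta>0$, define
\[
Q_\theta(g)=\frac1\theta\log\frac{\int_\Omega e^{-\theta g(\bmu)}\,d\bmu}{\int_\Omega e^{-2\theta g(\bmu)}\,d\bmu},
\qquad
\langle\varphi\rangle_{\theta g}=\frac{\int_\Omega\varphi(\bmu)e^{-\theta g(\bmu)}\,d\bmu}{\int_\Omega e^{-\theta g(\bmu)}\,d\bmu}.
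\]
Note that $Q_\theta(g+c)=Q_\theta(g)+c$ for every constant $c$.

\subsection{Regret decomposition}

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $g$ be continuous and convex on $\Omega$, with minimum $g^\star$. Then
\[
\big\langle e^{\theta(g-g^\star)}\big\rangle_{2\theta g}\le2^m
\qquad\text{and}\qquad
g^\star\le Q_\theta(g)\le g^\star+m/\theta .
\]
\end{lemma}

\begin{proof}
Subtract a constant so that $g^\star=g(\bl)=0$, where $\bl\in\Omega$. Convexity gives $g(\bmu)\ge2g(\frac{\bmu+\bl}2)$. The map $\bmu\mapsto\frac{\bmu+\bl}2$ sends $\Omega$ into itself with Jacobian $2^{-m}$. Therefore
\[
\int_\Omega e^{-2\theta g}\le\int_\Omega e^{-\theta g}\le\int_\Omega e^{-2\theta g(\frac{\bmu+\bl}2)}\,d\bmu\le2^m\int_\Omega e^{-2\theta g}.
\]
So $e^{\theta Q_\theta(g)}=\langle e^{\theta g}\rangle_{2\theta g}$ lies in $[1,2^m]$.
\end{proof}

Let $\tau$ be the first $t\ge1$ at which $T-t\le3$ or some coordinate of $\bb_{t-1}$ is below $\Au$. Then $\tau\le T-3$, and the event $\{t<\tau\}$ is known before request $t$ arrives. Partition $\{1,\dots,T-4\}$ into the blocks
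\[
I_k=\{t\ge1:\ 2^k\le T-t<2^{k+1}\},\qquad 2\le k\le\log_2T,
\]
and define the one-period loss
\[
\Delta_t(\theta)=\E\Big[\II_{\{t<\tau\}}\big(Q_\theta(g_t)-Q_\theta(g_{t+1})-r_tx_t\big)\Big].
\]

\begin{lemma}[Regret decomposition]\label{lem:decomp}
For any positive numbers $\theta_k$,
\[
\Reg^{\rm fluid}_{\bb,T}\le4\bar r+L+\sum_{2\le k\le\log_2T}\Big(\frac m{\theta_k}+\sum_{t\in I_k}\Delta_t(\theta_k)\Big).
\]
\end{lemma}

\begin{proof}
Let $W_t=\min_\Omega g_t$. Since $h\le\bar r$, we have $V^{\rm fluid}\le W_1+\bar r$. If $T-\tau\le3$, then $W_\tau\le g_\tau(\mathbf 0)\le3\bar r$. Otherwise some coordinate $i$ of $\bb_{\tau-1}$ is below $\Au$, and $W_\tau\le g_\tau(\Lambda\mathbf e_i)\le\Au\Lambda\le L$. Rewards are nonnegative, so
\[
\Reg^{\rm fluid}_{\bb,T}\le4\bar r+L+\E\Big[W_1-W_\tau-\sum_{t<\tau}r_tx_t\Big].
\]
For a nonempty block $I_k=\{s,\dots,s'-1\}$, Lemma~\ref{lem:smooth} gives
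\[
W_{s\wedge\tau}-W_{s'\wedge\tau}
\le\frac m{\theta_k}+Q_{\theta_k}(g_{s\wedge\tau})-Q_{\theta_k}(g_{s'\wedge\tau})
=\frac m{\theta_k}+\sum_{t\in I_k,\ t<\tau}\big(Q_{\theta_k}(g_t)-Q_{\theta_k}(g_{t+1})\big).
\]
The left sides add up to $W_1-W_\tau$. Substituting proves the lemma.
\end{proof}

\subsection{One-period analysis}

Fix a price $\bl\in\Omega$. For $\bmu\in\Omega$, write
\begin{equation}\label{eq:B}
x=\II_{\{r\ge\ba^\top\bl\}},\qquad
\delta=\ba^\top(\bmu-\bl),\qquad
B(\bmu)=h(\bmu)-h(\bl)+\E[x\delta].
\end{equation}
We have $|\delta|\le L$. Because $\PP(r=\ba^\top\bl)=0$, dominated convergence gives $\nabla h(\bl)=-\E[x\ba]$. Thus $B$ is the gap between the convex function $h$ and its tangent plane at $\bl$, and $B\ge0$.

\begin{lemma}[Variance bound]\label{lem:var}
Under Assumption~\ref{A1} or Assumption~\ref{A2}, there is a constant $K$ such that $\E[x\delta^2]\le K\,B(\bmu)^p$ for all $\bl,\bmu\in\Omega$.
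\end{lemma}

\begin{proof}
We can write $B(\bmu)=\E[(r-\ba^\top\bmu)^+-x(r-\ba^\top\bmu)]$. The integrand is nonnegative, and it equals $|r-\ba^\top\bmu|$ when $r$ lies strictly between $\ba^\top\bl$ and $\ba^\top\bmu$. It is therefore at least $|\delta|/2$ when $r$ lies in the open interval $J$ with endpoints $\ba^\top\bl$ and $\ba^\top(\bl+\bmu)/2$. Set
\[
q(\ba)=\PP(x=1\mid\ba),\qquad
\omega(\ba)=\begin{cases}q(\ba),&l(\ba)=0,\\ \min\{q(\ba),1-q(\ba)\},&l(\ba)>0.\end{cases}
\]
We claim that
\[
\PP(r\in J\mid\ba)\ge\min\big\{\omega(\ba),\ c_\beta(|\delta|/2)^{1+\beta}\big\}.
\]
We may assume $\omega(\ba)>0$, so that $\ba^\top\bl\in[l(\ba),u(\ba)]$. If the other endpoint of $J$ is also in this interval, the lower bound in (iii) applies. If it is above $u(\ba)$, the probability is $q(\ba)$. If it is below $l(\ba)$, then $l(\ba)>0$ and the probability is $1-q(\ba)$. This proves the claim.

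Put $c=\min\{c_\beta,L^{-1-\beta}\}$. Using $\omega\le1$, $|\delta|\le L$ and Jensen's inequality, we get
\[
B(\bmu)\ge c\,\E\big[\omega\,(|\delta|/2)^{2+\beta}\big]
\ge c\,\E\big[(\omega\delta^2/4)^{1/p}\big]
\ge c\,\big(\E[\omega\delta^2]/4\big)^{1/p}.
\]
Hence, under either assumption,
\begin{equation}\label{eq:omega}
\E[\omega\delta^2]\le4c^{-p}B(\bmu)^p .
\end{equation}
Also $\E[x\delta^2]=\E[q\delta^2]$. Under Assumption~\ref{A1} we have $\omega=q$, so $K=4c^{-p}$ works. Under Assumption~\ref{A2}, Appendix~\ref{app} shows that $\E[q\delta^2]\le K'\,\E[\omega\delta^2]$ for a constant $K'$, so $K=4c^{-p}K'$ works.
\end{proof}

\begin{lemma}[One-period loss]\label{lem:step}
Let $M=\max\{1,2L,4K\}$. If $n=T-t\ge4$ and $0<\theta\le n^{-\gamma}/M$, then $\Delta_t(\theta)\le\dfrac{4m}{n\theta}$.
\end{lemma}

\begin{proof}
Condition on a history before period $t$ for which $t<\tau$. Write $g=g_t$, $\bl=\bl_t$ and $(\ba,r)=(\ba_t,r_t)$, and let $\E$ average over this request. Every coordinate of $\bb_{t-1}$ is at least $\Au$. Hence $\bl\in\Omega$, since lowering a coordinate larger than $\Lambda$ to $\Lambda$ would strictly reduce $g$. The request also fits in the inventory, so $x_t=x$ in the notation \eqref{eq:B}. Define $Y(\bmu)=\theta(g(\bmu)-g(\bl))$. First-order optimality of $\bl$ gives
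\begin{equation}\label{eq:gap}
Y(\bmu)=\theta\,\nabla g(\bl)^\top(\bmu-\bl)+n\theta B(\bmu)\ge n\theta B(\bmu).
\end{equation}

\emph{Step 1: the change in the potential.}
Put $D(\bmu)=h(\bmu)-h(\bl)+x\delta$, so that $\E D=B\ge0$. Then
\[
g_{t+1}=g-D-\big(h(\bl)+x\ba^\top\bl\big).
\]
The term in parentheses does not depend on $\bmu$. Its mean is $\E[rx]$, because $h(\bl)=\E[x(r-\ba^\top\bl)]$. Therefore
\begin{align}
\theta\,\E\big[Q_\theta(g)-Q_\theta(g_{t+1})-rx\big]
&=\theta\,\E\big[Q_\theta(g)-Q_\theta(g-D)\big]\notag\\
&=\E\log\langle e^{2\theta D}\rangle_{2\theta g}-\E\log\langle e^{\theta D}\rangle_{\theta g}
\ \le\ \log\big\langle\E e^{2\theta D}\big\rangle_{2\theta g}.\label{eq:jensen}
\end{align}
The last step applies Jensen's inequality to both terms. For the second it gives $\E\log\langle e^{\theta D}\rangle_{\theta g}\ge\theta\langle B\rangle_{\theta g}\ge0$.

\emph{Step 2: the exponential moment at a fixed $\bmu$.}
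We have $|2\theta x\delta|\le1$, and $e^y\le1+y+y^2$ for $|y|\le1$. Thus $\log\E e^{2\theta x\delta}\le2\theta\,\E[x\delta]+4\theta^2\E[x\delta^2]$. By Lemma~\ref{lem:var} and \eqref{eq:gap},
\[
\log\E e^{2\theta D}\le2\theta B+4K\theta^2B^p
\le\frac{2Y+4K\theta^{2-p}n^{1-p}\,Y^p}{n}\le\frac{1+3Y}{n}.
\]
The last inequality uses $Y^p\le1+Y$ and $\theta^{2-p}n^{1-p}=(\theta n^\gamma)^{2-p}\le1/M$.

\emph{Step 3: averaging over $\bmu$.}
Since $3/n\le1$, Jensen's inequality and Lemma~\ref{lem:smooth} bound the right side of \eqref{eq:jensen} by
\[
\frac1n+\log\langle e^{3Y/n}\rangle_{2\theta g}
\le\frac1n+\frac3n\log\langle e^{Y}\rangle_{2\theta g}
\le\frac{1+3m\log2}{n}\le\frac{4m}n .
\]
Divide by $\theta$ and average over the history.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

\begin{proof}
Take $\theta_k=2^{-(k+1)\gamma}/M$. The block $I_k$ has at most $2^k$ periods, and Lemma~\ref{lem:step} gives $\Delta_t(\theta_k)\le4m/(2^k\theta_k)$ for each of them. By Lemma~\ref{lem:decomp},
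\begin{equation}\label{eq:final}
\Reg^{\rm fluid}_{\bb,T}\le4\bar r+L+5mM\sum_{2\le k\le\log_2T}2^{(k+1)\gamma}.
\end{equation}
If $\beta=0$, then $\gamma=0$ and the sum is at most $\log_2T$. If $\beta>0$, the sum is at most $(2T)^\gamma/(1-2^{-\gamma})$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The proof never needs to know which constraints bind, or whether the dual solution is unique. Apart from boundedness and the absence of atoms, it uses the distribution only through Lemma~\ref{lem:var}. Any other class satisfying that inequality therefore has the same guarantee.

Like \citet{CW}, we assume that every request consumes every resource. This is why the remaining fluid value is bounded once a single resource runs low. Allowing zero entries in $\ba$ would require continuing the analysis past the time $\tau$, which we have not done.

\appendix
\section{Completing the proof of Lemma~\ref{lem:var} under Assumption~\ref{A2}}\label{app}

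By \eqref{eq:omega}, it remains to show that $\E[q\delta^2]\le K'\,\E[\omega\delta^2]$ with $K'$ independent of $\bl,\bmu\in\Omega$.

The upper bound in (iii) shows that each reward interval has length at least $w=c_\nu^{-1/\nu}$. Put
\[
\kappa=c_\beta(w/4)^{1+\beta},\qquad
\psi(\ba)=\ba^\top\bl-\frac{l(\ba)+u(\ba)}2,\qquad
\rho=\min\Big\{r_0,\ \frac{w}{4(c_L+\sqrt m\Lambda)}\Big\}.
\]
The function $\psi$ is $(c_L+\sqrt m\Lambda)$-Lipschitz, so it changes by at most $w/4$ over distance $\rho$. By (iii), the top and bottom pieces of length $w/4$ of a reward interval each have probability at least $\kappa$. Hence
\begin{equation}\label{eq:tails}
\psi(\ba)\le w/4\ \Longrightarrow\ q(\ba)\ge\kappa,
\qquad
\psi(\ba)\ge-w/4\ \Longrightarrow\ 1-q(\ba)\ge\kappa .
\end{equation}

\paragraph{Case 1: $\psi\ge0$ on $S$.}
Then $\omega\ge q(1-q)\ge\kappa q$ on $S$, so $\E[q\delta^2]\le\kappa^{-1}\E[\omega\delta^2]$.

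\paragraph{Case 2: $\psi<0$ somewhere on $S$.}
If $\psi(\ba_o)\le0$, let $\ba_*=\ba_o$. At points of $S$ at distance less than $\rho$ from $\ba_*$, we then have $l=0$ and $\psi\le w/4$. If $\psi(\ba_o)>0$, convexity of $S$ and the intermediate value theorem give $\ba_*\in S$ with $\psi(\ba_*)=0$. At points of $S$ at distance less than $\rho$ from $\ba_*$, we then have $|\psi|\le w/4$. In both situations, \eqref{eq:tails} gives $\omega\ge\kappa$ at all these points.

The set $S$ is convex and has positive volume, so it contains a ball of some radius $\rho_S>0$. Its diameter is less than $\sqrt m\Au$. Shrink that ball toward $\ba_*$ by the factor $\varepsilon=\min\{1,\rho/(\sqrt m\Au)\}$. The result is a ball $U\subseteq S$ of radius $\varepsilon\rho_S$ on which $\omega\ge\kappa$. With $\bv=\bmu-\bl$ and $\sigma=\int_{\|\by\|\le\varepsilon\rho_S}y_1^2\,d\by>0$,
\[
\E[\omega\delta^2]\ge\kappa l_f\int_U(\ba^\top\bv)^2\,d\ba
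\ge\kappa l_f\,\sigma\|\bv\|^2
\ge\frac{\kappa l_f\sigma}{m\Au^2}\,\E[q\delta^2].
\]
For the middle inequality, expand the square about the center of $U$; the cross term integrates to zero. The last inequality uses $q\delta^2\le m\Au^2\|\bv\|^2$.

Both cases are covered by $K'=\kappa^{-1}\max\{1,\ m\Au^2/(l_f\sigma)\}$. \qed

\end{document}
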